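\documentclass[11pt]{article}

\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\sumn}{\sum_{i=1}^n}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\TSLS}{\mathrm{TSLS}}
\newcommand{\OLS}{\mathrm{OLS}}
\newcommand{\RI}{\mathrm{RI}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dto}{\stackrel{d}{\rightarrow}}

\begin{document}

\title{\bf Simplifying Randomization Inference for\\ Treatment Effect Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fully interacted two-stage least squares is a natural tool for learning how treatment effects vary with covariates when compliance is imperfect. Ding, Feller and Miratrix (2019) showed that, under complete randomization, this estimator is asymptotically normal around the finite population regression coefficient of the individual effects among Compliers, with a covariance of Neyman's form. This paper gives a short, self-contained proof of their theorem. First, we write the estimating equations one arm at a time, which turns the estimation error into a matrix Wald ratio and removes all block matrix calculations. Second, we show that a single second-moment identity supplies the covariance formula, the remainder bound and, through H\'ajek's coupling, the central limit theorem. Third, the argument needs no bound on fourth moments. Finally, we recover the corresponding results for least squares and for the randomization-based estimators.
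\end{abstract}

\section{Introduction}

Regression analyses of experiments are increasingly justified by the random assignment rather than by a model for the outcomes \citep{neyman1923,lin2013,li2017}. \citet{ding2019}, henceforth DFM, brought this approach to systematic treatment effect variation, the part of the individual effect that covariates explain linearly \citep{heckman1997,djebbari2008}. Their central result, Theorem 7, allows for noncompliance \citep{angrist1996}. It gives the randomization distribution, in large samples, of two-stage least squares (TSLS) with treatment-covariate interactions, and it contains their result on ordinary least squares (OLS) as a special case.

This paper gives a simpler proof of that theorem. The original proof finds the limits of six blocks of sample moments, inverts a partitioned matrix by Schur complements, computes the joint covariance of two sets of estimating equations, and multiplies out the resulting sandwich. It takes normality from the multivariate finite population central limit theorem of \citet{li2017}. We use none of these steps.

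First, we split the estimating equations by arm and eliminate the baseline coefficient. What remains is a ratio whose numerator is, up to a negligible term, a difference in means, so the covariance can be read off directly. Without covariates this is the familiar analysis of the Wald estimator through an adjusted outcome; see \citet{imbens2005}, \citet[Example 2]{li2017} and \citet{wang2020}. The elimination is a form of indirect least squares \citep{angrist2008}, and replacing a random denominator by its target is the ratio argument of \citet{cochran1977}, which DFM also use.

Second, we derive everything we need about the randomization from one identity for exchangeable weights. Applied to the assignments, it gives Neyman's covariance and the size of every remainder. Applied to the coupling of \citet{hajek1960}, it reduces normality to the central limit theorem for independent summands. The coupling argument is H\'ajek's, and we include it so that no finite population limit theorem has to be cited.

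Third, each remainder is a product of two sampling errors, so each error need only be $o_P(n^{-1/4})$. This threshold is well known in semiparametric estimation \citep{newey1994}. Here it follows from a one-line bound that allows the fourth moments to diverge.

The closest alternative route is the randomization-based Z-estimation theory of \citet{qu2024}. That theory covers nonlinear equations, but it takes consistency and a bounded covariance of the estimating functions as hypotheses, and applying it to TSLS still leaves a partitioned sandwich to evaluate. Other recent work treats instrumental variables with independent assignments \citep{kakehi2026} or independently sampled units \citep{zhao2025,gao2026}, rather than complete randomization of a fixed population. The ingredients of our proof are classical; the contribution is an arrangement in which they suffice. Appendix A contains the complete proofs, and Appendix B discusses the regularity conditions.

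\section{Framework for Treatment Effect Variation}

\subsection{Setup and notation}

From $n$ units, a uniformly chosen subset of size $n_1$ is assigned to treatment ($T_i=1$), and the other $n_0$ units are assigned to control ($T_i=0$). Write $p_t=n_t/n$. Unit $i$ has covariates $X_i\in\mathbb{R}^K$ and, under assignment $t$, would receive treatment $D_i(t)\in\{0,1\}$ and have outcome $Y_i(t)$. These quantities are fixed, and only the assignment is random. We observe $D_i=D_i(T_i)$ and $Y_i^\obs=Y_i(T_i)$. Let $\tau_i=Y_i(1)-Y_i(0)$ and $S_{xx}=n^{-1}\sumn X_iX_i^\T$.

For a fixed array $V=(V_1,\ldots,V_n)$ of vectors or matrices, denote the population mean and the mean in arm $t$ by
$$
\bar V=\frac1n\sumn V_i,\qquad M_t(V)=\frac1{n_t}\sum_{i:\,T_i=t}V_i .
$$
For vectors, let $\Sc(V)=(n-1)^{-1}\sumn(V_i-\bar V)(V_i-\bar V)^\T$. Products of arrays are taken unit by unit, so that $Y(t)X$ has entries $Y_i(t)X_i$.

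\paragraph{Finite population asymptotic analysis.}
Limits are along a sequence of populations with $n\to\infty$ and $K$ fixed, and all population quantities may depend on $n$. Call an array \emph{regular} if
$$
\frac1n\sumn\|V_i\|=O(1),\qquad \max_i\|V_i\|=o(n^{1/2}).
$$

\begin{condition}\label{cond}
(i) $p_1$ and $p_0$ are bounded away from zero; (ii) the array $W_i=\|X_i\|\{\|X_i\|+|Y_i(1)|+|Y_i(0)|\}$ is regular.
\end{condition}

Condition 1 of DFM implies this condition, as we check in Appendix B.1.

We call $\widehat\theta$ \emph{asymptotically normal with mean $\theta$ and covariance $\Sigma$} if
\begin{equation}\label{eq:AN}
\sqrt n\,c^\T(\widehat\theta-\theta)\dto\mathcal N(0,\sigma^2)
\quad\text{whenever}\quad n\,c^\T\Sigma c\to\sigma^2<\infty,
\end{equation}
for every bounded nonrandom sequence of vectors $c=c_n$. By the Cram\'er--Wold device, this includes both usual meanings of the phrase. If $n\Sigma\to\Sigma_\infty$, possibly singular, then constant $c$ gives $\sqrt n(\widehat\theta-\theta)\dto\mathcal N(0,\Sigma_\infty)$. If the eigenvalues of $n\Sigma$ are bounded away from zero, then $c=(n\Sigma)^{-1/2}u$ gives $\Sigma^{-1/2}(\widehat\theta-\theta)\dto\mathcal N(0,I)$.

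Adding an $o_P(n^{-1/2})$ term to $\widehat\theta$ preserves \eqref{eq:AN}. So does multiplying $\widehat\theta-\theta$ by a bounded nonrandom matrix $H$, with $\Sigma$ replaced by $H\Sigma H^\T$.

\subsection{Randomization inference for vector outcomes}

For potential outcomes $V(1)$ and $V(0)$, define
$$
\tau_V=\bar V(1)-\bar V(0),\qquad \widehat\tau_V=M_1\{V(1)\}-M_0\{V(0)\},
$$
and, for vectors,
$$
\Gamma(V)=\frac{\Sc\{V(1)\}}{n_1}+\frac{\Sc\{V(0)\}}{n_0}-\frac{\Sc\{V(1)-V(0)\}}{n}.
$$
The following theorem collects the three facts that we use.

\begin{theorem}\label{thm:tools}
Consider a completely randomized experiment, and assume Condition \ref{cond}(i) in (b) and (c).
\begin{enumerate}
\item[(a)] $\widehat\tau_V$ has mean $\tau_V$ and covariance $\Gamma(V)$.
\item[(b)] If $V$ is regular, then $M_t(V)=\bar V+o_P(n^{-1/4})$ for $t=0,1$.
\item[(c)] If $V(1)$ and $V(0)$ are regular, then $\widehat\tau_V$ is asymptotically normal with mean $\tau_V$ and covariance $\Gamma(V)$.
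\end{enumerate}
\end{theorem}

Part (a) is DFM's Theorem 1, the vector form of the formula of \citet{neyman1923}. Part (c) is a version of the theorems of \citet{hajek1960} and \citet{li2017}. We prove all three parts from scratch.

\section{Systematic treatment effect variation among Compliers}

\subsection{Setup}

Compliers are the units in $\mathcal C=\{i:D_i(1)=1,\ D_i(0)=0\}$. Let $\pi_c$ be their proportion and $S_{xx,c}$ their average of $X_iX_i^\T$, and put
$$
A=\pi_cS_{xx,c}=\frac1n\sum_{i\in\mathcal C}X_iX_i^\T .
$$

\begin{assumption}\label{ass}
(i) Monotonicity: $D_i(1)\geq D_i(0)$ for all $i$; (ii) Exclusion: $\tau_i=0$ for $i\notin\mathcal C$; (iii) Strong instrument: the eigenvalues of $A$ are bounded away from zero.
\end{assumption}

Parts (i) and (ii) are as in DFM. Part (iii) combines their lower bound on $\pi_c$ with the limiting nonsingularity of $S_{xx,c}$, which they use implicitly when they invert the limiting moment matrix. Appendix B.2 shows that the theorem is false without it.

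The estimand and the idiosyncratic effects are
$$
\beta_c=A^{-1}\frac1n\sum_{i\in\mathcal C}X_i\tau_i,\qquad
\varepsilon_i=I_{(i\in\mathcal C)}\,(\tau_i-X_i^\T\beta_c).
$$

\subsection{Two-Stage Least Squares}

The fully interacted TSLS estimator solves
\begin{equation}\label{eq:tsls}
\sumn\begin{pmatrix}X_i\\ T_iX_i\end{pmatrix}
\left(Y_i^\obs-X_i^\T\widehat\gamma_\TSLS-D_iX_i^\T\widehat\beta_\TSLS\right)=0 .
\end{equation}
When the solution is not unique or does not exist, define the estimator arbitrarily.

Instead of computing the limit of $\widehat\gamma_\TSLS$, we name it in advance. Let $\gamma_\infty$ be the population regression coefficient of the adjusted control outcome on the covariates, and define residual potential outcomes accordingly:
\begin{equation}\label{eq:resid}
\gamma_\infty=S_{xx}^{-1}\frac1n\sumn X_i\{Y_i(0)-D_i(0)X_i^\T\beta_c\},\qquad
e_i(t)=Y_i(t)-X_i^\T\gamma_\infty-D_i(t)X_i^\T\beta_c .
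\end{equation}
Because $D_i(0)$ indicates the Always Takers, this is the expression for $\gamma_\infty$ that DFM derive. Substituting the three possible values of $\{D_i(1),D_i(0)\}$ shows that $e_i(t)$ is their $e_i''(t)$. The following is their Theorem 7.

\begin{theorem}\label{thm:main}
Under Condition \ref{cond} and Assumption \ref{ass}, equation \eqref{eq:tsls} has a unique solution with probability tending to one, $\widehat\gamma_\TSLS-\gamma_\infty=o_P(1)$, and
\begin{equation}\label{eq:linear}
\widehat\beta_\TSLS-\beta_c=A^{-1}\widehat\tau_{eX}+o_P(n^{-1/2}).
\end{equation}
Moreover, $e_i(1)-e_i(0)=\varepsilon_i$, and $\widehat\beta_\TSLS$ is consistent and asymptotically normal with mean $\beta_c$ and covariance
\begin{equation}\label{eq:cov}
(\pi_cS_{xx,c})^{-1}
\left[\frac{\Sc\{e(1)X\}}{n_1}+\frac{\Sc\{e(0)X\}}{n_0}-\frac{\Sc(\varepsilon X)}{n}\right]
(\pi_cS_{xx,c})^{-1}.
\end{equation}
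\end{theorem}

The reason for \eqref{eq:linear} is that $\widehat\gamma_\TSLS$ enters the equations of each arm through that arm's mean of $X_iX_i^\T$. Randomization makes the two means nearly equal, so the baseline coefficient nearly cancels when the arms are compared. With $X_i=1$ the cancellation is exact, and the key identity \eqref{eq:wald} of the proof becomes $\widehat\beta_\TSLS-\beta_c=\widehat\tau_e/\widehat\tau_D$.

\subsection{Randomization-based estimator}

DFM also estimate the two Complier regressions separately. For $d=0,1$, let
$$
\gamma_{dc}=A^{-1}\frac1n\sum_{i\in\mathcal C}X_iY_i(d),\qquad
\widehat\gamma_{dc}=\left(\widehat\tau_{I_{(D=d)}XX^\T}\right)^{-1}\widehat\tau_{I_{(D=d)}YX},
$$
and put $\widehat\beta_{c,\RI}=\widehat\gamma_{1c}-\widehat\gamma_{0c}$. Let $e_i'(t)=Y_i(t)-X_i^\T\gamma_{dc}$ with $d=D_i(t)$. The same reasoning gives their Corollary 3.

\begin{corollary}\label{cor:ri}
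Under Condition \ref{cond} and Assumption \ref{ass}, $\widehat\gamma_{dc}$ is consistent for $\gamma_{dc}$, and $\widehat\beta_{c,\RI}$ is asymptotically normal with mean $\beta_c$ and covariance \eqref{eq:cov}, with $e'$ in place of $e$.
\end{corollary}

\section{Systematic treatment effect variation for the ITT}

The intention-to-treat (ITT) analysis needs no separate argument. Let $\gamma_t=S_{xx}^{-1}n^{-1}\sumn X_iY_i(t)$ and $\beta=\gamma_1-\gamma_0$. Let $\widehat\beta_\RI=S_{xx}^{-1}\widehat\tau_{YX}$, and let $\widehat\beta_\OLS$ be the coefficient of $T_iX_i$ in the regression of $Y_i^\obs$ on $(X_i,T_iX_i)$.

\begin{corollary}\label{cor:itt}
If $S_{xx}$ is invertible, then $\widehat\beta_\RI$ has mean $\beta$ and covariance $S_{xx}^{-1}\Gamma(YX)S_{xx}^{-1}$. Suppose also that Condition \ref{cond} holds and that the eigenvalues of $S_{xx}$ are bounded away from zero. Then $\widehat\beta_\RI$ is asymptotically normal with these moments. The OLS coefficient in arm $t$ is consistent for $\gamma_t$, and $\widehat\beta_\OLS$, the difference of these coefficients, is asymptotically normal with mean $\beta$ and covariance $S_{xx}^{-1}\Gamma(eX)S_{xx}^{-1}$, where $e_i(t)=Y_i(t)-X_i^\T\gamma_t$.
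\end{corollary}

This recovers DFM's Theorems 2 and 3.

\section{Conclusion}

We have shown that the randomization distribution of interacted TSLS follows from one elimination step and one second-moment identity. We have not revisited DFM's variance estimators or their bounds on idiosyncratic variation.

The proof of Theorem \ref{thm:main} uses the design only through Theorem \ref{thm:tools}. One direction for future work is therefore to establish analogues of that theorem for stratified or clustered designs. Another is to let $K$ grow with $n$, where the exact identity \eqref{eq:wald} remains available but its terms need dimension-dependent bounds.

\newpage
\begin{center}
{\bf\Large Supplementary Material}
\end{center}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\noindent
Apart from Chebyshev's inequality and Slutsky's theorem, the proofs use only the bounded case of Lindeberg's theorem \citep[Theorem 27.2]{billingsley1995}. It states that row sums of independent mean-zero variables converge in distribution to $\mathcal N(0,\sigma^2)$ if the variables in row $n$ are bounded by a constant $\delta_n\to0$ and their total variance tends to $\sigma^2<\infty$. The case $\sigma=0$ is Chebyshev's inequality.

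\section*{Appendix A\quad Lemmas and Proofs}

We begin with the usual variance calculation for sampling without replacement, stated for general exchangeable weights.

\begin{lemma}\label{lem}
If $Z_1,\ldots,Z_n$ are bounded and exchangeable, and the fixed vectors $a_i$ sum to zero, then
$$
E\left\{\Big(\sumn Z_ia_i\Big)\Big(\sumn Z_ia_i\Big)^\T\right\}
=\{E(Z_1^2)-E(Z_1Z_2)\}\sumn a_ia_i^\T .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem}]
Expand the product and use $\sum_{i\neq j}a_ia_j^\T=-\sum_ia_ia_i^\T$.
\end{proof}

\paragraph{Theorem \ref{thm:tools}: Behavior of arm means.}
We apply the lemma once to the assignments and once to their difference from independent coin flips.

\begin{proof}[Proof of Theorem \ref{thm:tools}]
(a) Put $u_i=V_i(1)-\bar V(1)$, $v_i=V_i(0)-\bar V(0)$ and $a_i=u_i/n_1+v_i/n_0$. The $u_i$ and the $v_i$ each sum to zero, so $\widehat\tau_V-\tau_V=\sum_iT_ia_i$, and this sum has mean zero. Since $E(T_1^2)-E(T_1T_2)=n_1n_0/\{n(n-1)\}$, Lemma \ref{lem} gives its covariance as
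\begin{equation}\label{eq:neyman}
\frac{n_1n_0}{n(n-1)}\sumn a_ia_i^\T
=\frac1{n-1}\sumn\left\{\frac{u_iu_i^\T}{n_1}+\frac{v_iv_i^\T}{n_0}-\frac{(u_i-v_i)(u_i-v_i)^\T}{n}\right\}=\Gamma(V).
\end{equation}

(b) Working entry by entry, we may take $V$ to be scalar. By (a) with $V(t)=V$ and $V(1-t)=0$, the mean of $M_t(V)$ is $\bar V$, and
$$
\var\{M_t(V)\}\leq\frac{\Sc(V)}{n_t}\leq\frac{\max_i|V_i|\cdot\sum_i|V_i|}{n_t(n-1)}=o(n^{-1/2}).
$$
Now apply Chebyshev's inequality.

(c) Take $c$ as in \eqref{eq:AN} with $\Sigma=\Gamma(V)$, and let $h_i=\sqrt n\,c^\T a_i$. We must show that $\sum_iT_ih_i\dto\mathcal N(0,\sigma^2)$. We have $\sum_ih_i=0$, while regularity gives $\max_i|h_i|\to0$ and \eqref{eq:neyman} gives $p_1p_0\sum_ih_i^2\to\sigma^2$.

Draw independent uniform variables $\xi_1,\ldots,\xi_n$ on $(0,1)$. Let $T_i$ indicate the $n_1$ smallest, which is a complete randomization, and let $B_i=I_{(\xi_i\leq p_1)}$. Of the two selected sets, one contains the other. Hence the exchangeable differences $Z_i=T_i-B_i$ satisfy $Z_1Z_2\geq0$ and
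$$
nE(Z_1^2)=E\Big|\sumn B_i-n_1\Big|\leq(np_1p_0)^{1/2}\leq n^{1/2}.
$$
By Lemma \ref{lem}, $E\{(\sum_iZ_ih_i)^2\}\leq n^{-1/2}\sum_ih_i^2\to0$. We may therefore replace $\sum_iT_ih_i$ by $\sum_iB_ih_i=\sum_i(B_i-p_1)h_i$, which converges to $\mathcal N(0,\sigma^2)$ by Lindeberg's theorem.
\end{proof}

\paragraph{Theorem \ref{thm:main}: Behavior of $\widehat\beta_\TSLS$.}
Write $U\approx V$ for $U-V=o_P(n^{-1/4})$. If $\widehat G\approx G$ for a nonrandom matrix $G$ with bounded inverse, then with probability tending to one $\|\widehat Gv\|\geq\|v\|/(2\|G^{-1}\|)$ for all $v$. Thus $\widehat G^{-1}$ exists with probability tending to one and is $O_P(1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, we center the arm means. Monotonicity gives $D_i(1)-D_i(0)=I_{(i\in\mathcal C)}$, so exclusion gives $e_i(1)-e_i(0)=\varepsilon_i$. The definitions of $\gamma_\infty$ and $\beta_c$ say that $\sum_ie_i(0)X_i=0$ and $\sum_i\varepsilon_iX_i=0$. Hence both arrays $e(t)X$ have mean zero.

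Since $S_{xx}-A$ is nonnegative definite, $S_{xx}^{-1}$ is bounded along with $A^{-1}$, and so $\beta_c$ and $\gamma_\infty$ are bounded. The arrays in
$$
Q_t=M_t(XX^\T),\qquad P_t=M_t\{D(t)XX^\T\},\qquad m_t=M_t\{e(t)X\}
$$
are therefore bounded in norm by a constant times $W_i$, and are regular. Theorem \ref{thm:tools}(b) gives
\begin{equation}\label{eq:rates}
Q_t\approx S_{xx},\qquad P_1-P_0\approx A,\qquad m_t\approx0,\qquad P_0=O_P(1).
\end{equation}

Second, we eliminate the baseline coefficient. The lower block of \eqref{eq:tsls} is a sum over the treatment arm, and the upper block minus the lower block is the same sum over the control arm. In terms of $g=\widehat\gamma_\TSLS-\gamma_\infty$ and $b=\widehat\beta_\TSLS-\beta_c$, the system is therefore
$$
Q_tg+P_tb=m_t\qquad(t=0,1).
$$
When $Q_0$ is invertible, put $R=Q_1Q_0^{-1}$. The system is then equivalent to
\begin{equation}\label{eq:wald}
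(P_1-RP_0)\,b=m_1-Rm_0,\qquad g=Q_0^{-1}(m_0-P_0b).
\end{equation}

Third, we bound the remainder. By \eqref{eq:rates}, $R-I=(Q_1-Q_0)Q_0^{-1}\approx0$, and hence $P_1-RP_0\approx A$. So with probability tending to one \eqref{eq:wald} has a unique solution, and it satisfies $b\approx0$ and $g\approx0$. Rearranging the first equation of \eqref{eq:wald},
$$
Ab-(m_1-m_0)=(I-R)\,m_0+\{A-(P_1-RP_0)\}\,b=o_P(n^{-1/2}),
$$
because each of the four factors is $o_P(n^{-1/4})$. As $m_1-m_0=\widehat\tau_{eX}$, this is \eqref{eq:linear}. By Theorem \ref{thm:tools}(c), $A^{-1}\widehat\tau_{eX}$ is asymptotically normal with mean zero and covariance $A^{-1}\Gamma(eX)A^{-1}$, which is \eqref{eq:cov}.
\end{proof}

\paragraph{Corollary \ref{cor:ri}: Behavior of $\widehat\beta_{c,\RI}$.}
Here each estimator is already a ratio, so there is nothing to eliminate.

\begin{proof}[Proof of Corollary \ref{cor:ri}]
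For $d=0,1$, let $s_d=2d-1$, $G_d=\widehat\tau_{I_{(D=d)}XX^\T}$ and
$$
V_i^d(t)=I_{(D_i(t)=d)}X_i\{Y_i(t)-X_i^\T\gamma_{dc}\}.
$$
These arrays are regular because $\gamma_{dc}$ is bounded. The difference $V_i^d(1)-V_i^d(0)$ vanishes outside $\mathcal C$ and equals $s_dX_i\{Y_i(d)-X_i^\T\gamma_{dc}\}$ on $\mathcal C$, so $\tau_{V^d}=0$. Theorem \ref{thm:tools}(b) gives $\widehat\tau_{V^d}\approx0$ and $G_d\approx s_dA$. The identity $G_d(\widehat\gamma_{dc}-\gamma_{dc})=\widehat\tau_{V^d}$ then gives $\widehat\gamma_{dc}\approx\gamma_{dc}$, and in turn
$$
s_dA(\widehat\gamma_{dc}-\gamma_{dc})=\widehat\tau_{V^d}+o_P(n^{-1/2}).
$$
Sum over $d$, noting that $V^0+V^1=e'X$, $\gamma_{1c}-\gamma_{0c}=\beta_c$ and $e'(1)-e'(0)=\varepsilon$, and apply Theorem \ref{thm:tools}(c).
\end{proof}

\paragraph{Corollary \ref{cor:itt}: Behavior of $\widehat\beta_\RI$ and $\widehat\beta_\OLS$.}
The ITT analysis is the case of full compliance.

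\begin{proof}[Proof of Corollary \ref{cor:itt}]
For $\widehat\beta_\RI$, apply Theorem \ref{thm:tools} to $V(t)=Y(t)X$. For $\widehat\beta_\OLS$, apply Theorem \ref{thm:main} with $D_i(t)=t$. Then $A=S_{xx}$, $\beta_c=\beta$ and $\gamma_\infty=\gamma_0$, and \eqref{eq:tsls} is the system of OLS normal equations. Splitting it by arm shows that the control and treatment coefficients are $\widehat\gamma_\TSLS$ and $\widehat\gamma_\TSLS+\widehat\beta_\TSLS$.
\end{proof}

\section*{Appendix B\quad More detailed comments}

\subsection*{B.1\quad Comparison of regularity conditions}

DFM's Condition 1 has three requirements. The $p_t$ have positive limits; the first two population moments of the covariates and potential outcomes converge; and $\max_i\|V_i-\bar V\|^2/n\to0$ when $V$ is a covariate, an outcome or a product of these.

The first requirement implies Condition \ref{cond}(i). By the Cauchy--Schwarz inequality, the second bounds $\bar W$ and the means of the products $X_{ki}^2$ and $X_{ki}Y_i(t)$. The third then makes these products $o(n^{1/2})$ uniformly in $i$. Since $W_i\leq\sum_kX_{ki}^2+\sum_{k,t}|X_{ki}Y_i(t)|$, Condition \ref{cond}(ii) follows.

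These requirements do not bound the variances of the products. For example, take $n=4k^2$, $p_1=1/2$, full compliance, $X_i=(1,x_i)^\T$ and $Y_i(1)=Y_i(0)=y_i$. Let $(x_i,y_i)=(\pm n^{1/5},\pm n^{1/5})$ for $4k$ units and $(\pm1,\pm1)$ for the rest, with the four sign patterns equally frequent in each group. All three requirements hold, $S_{xx}\to I$ and $e_i(t)=y_i$. Yet the variances of $x_i^2$ and $x_ie_i(t)$ grow like $n^{3/10}$.

In this example, the $O_P(n^{-1/2})$ bounds in DFM's proof and the bounded covariance hypothesis of \citet[Condition 3]{qu2024} both fail. Those arguments require the second requirement to be read as covering the products too. Our proof works on either reading, and here it gives $\Sigma^{-1/2}(\widehat\beta_\TSLS-\beta_c)\dto\mathcal N(0,I)$ with $\Sigma$ as in \eqref{eq:cov}.

\subsection*{B.2\quad The role of the rank condition}

It is not enough that $\pi_c$ be bounded below and $S_{xx,c}$ be invertible for each $n$. Let all outcomes be zero, and let $X_i=(1,x_i)^\T$ with $x_i=0$ for half of the units and $x_i=1$ for the rest. Suppose that the Compliers are the units with $x_i=0$ together with one further unit, and that all other units are Never Takers. Then $\pi_c>1/2$ and $S_{xx,c}$ is invertible. With probability $p_0$, however, the further unit is assigned to control. In that event $D_ix_i=0$ for every $i$, and \eqref{eq:tsls} does not determine the second component of $\widehat\beta_\TSLS$.

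\end{document}
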